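\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{keywords}{Keywords}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cp}{\mathbin{\overset{\cap}{+}}}
\newcommand{\cm}{\mathbin{\overset{\cap}{-}}}
\newcommand{\K}{\overset{*}{K}{}^0_{c_{\rm tot}}}
\newcommand{\cs}{\overset{*}{c}}
\newcommand{\cu}{\overset{\cup}{c}_{\rm tot}}
\newcommand{\B}{\mathfrak B^*}
\newcommand{\Hodd}{\widehat H^{\rm odd}}

\begin{document}
\title{The total Chern class on smooth $K$-theory\\
by extension to manifolds without odd homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
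A short proof is given of Berthomieu's theorem on the total Chern class from
multiplicative smooth $K$-theory to integral differential characters. It covers
existence, uniqueness, reality and the relation with the Borel class, for
arbitrary complex connections.

Bundles, connections and forms extend, by a partition of unity, to an ambient
manifold without odd homology. Natural characters are therefore determined by
their curvature. This uniqueness also yields existence, because it shows that an
explicit formula is independent of the choice it involves.
\begin{keywords} smooth $K$-theory, differential characters, Chern classes.
\end{keywords}
\noindent\textbf{AMS-classification:} Primary: 19L50, 57R20, secondary: 53C05, 53C08.
\end{abstract}

\section{Introduction:}
Smooth, or differential, $K$-theory enriches topological $K$-theory with
connections and odd degree forms \cite{BS}. Because of denominators, its Chern
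character takes values only in the rationalised version of the differential
characters of Cheeger and Simons \cite{CS}. Bunke asked for a total Chern class
with values in integral characters \cite{BuQ}. Berthomieu constructed one, on a
``multiplicative'' version $\K$ of smooth $K$-theory \cite[\S4.3]{Be}. His result
is theorem \ref{main} below.

The original proof starts from the Cheeger-Simons classes, obtained from the
universal connections of Narasimhan and Ramanan \cite{NR}. It combines their
variation and Whitney formulae with a calculus of multiplicative transgression,
and refers to \cite{BS} for uniqueness. Bunke \cite{Bu} gave a simpler treatment,
for the additive theory. He approximates $\Z\times BU$ by manifolds carrying
compatible differential classes, checks independence of three choices by means of
homotopies and of odd $K$-theory, and gets the Whitney formula from a
representability argument. Ho \cite{Ho} gave another treatment, in which cycles
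are represented by stratifolds.

The purpose of this note is to derive the whole theorem from one elementary lemma.
Embed $M$ in a product of Grassmannians and of a Euclidean space. Connections,
metrics, forms and linear maps then extend by a partition of unity (lemma
\ref{extension}). The ambient manifold has no odd homology, so that two natural
characters with the same curvature coincide (proposition \ref{rigid}). The class
is defined by formula \eqref{formula}, which involves an embedding $s$ of the
bundle in a trivial one. Independence of $s$, normally the main work, becomes a
special case of proposition \ref{rigid} (lemma \ref{indep}). So do the Whitney
formula, the change of connection, uniqueness, reality and the statement on the
Borel class. No universal connection, homotopy classification of bundles,
homotopy formula for characters or exact sequence of $K$-theory is needed. No
result of \cite{Be} is used, nor is the existence of the Cheeger-Simons classes.

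Several ingredients are borrowed. Exploiting the absence of odd homology in
Grassmannians is the idea of \cite{CS}. A pull-back corrected by a transgression
form, as in \eqref{formula}, is Bunke's way of defining the classes (\cite{Bu},
see also \cite[Theorem 3.42]{BuN}). The Whitney formula is deduced from uniqueness
in \cite{Ho}. The closest relative of lemma \ref{extension} is due to Dupont, Hain
and Zucker \cite[\S2.2]{DHZ}, who lift an immersion in a Grassmannian to an affine
bundle of connections. They deduce uniqueness statements for characters and for
odd forms, and prove independence of the classifying map by a homotopy
\cite[\S\S3.4, 3.5]{DHZ}. Comparing two embeddings $s,s'$ through $(s,s')$ is a
classical device. What seems to be new is to admit non-injective bundle maps among
the objects to be extended, so that uniqueness itself makes this comparison.

The method needs a description of $K$-theory by vector bundles. It applies to the
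additive theory too (\S\ref{compl}), but the model independence and the odd
classes of \cite{Bu} are not addressed.

\section{The objects of the theorem:}
This section fixes the definitions of \cite{Be} and the classical facts to be used.
Manifolds are finite dimensional and second countable. They may be noncompact and
have a boundary. Bundles and forms are complex. Forms and characters can be
defined and compared on each component separately, and in doing so we assume that
$M$ is connected.

Every manifold embeds properly in some $\R^m$ \cite[Theorem 6.15]{Lee}. Every
bundle $E$ on a connected $M$ has an \emph{embedding}, that is, a fibrewise
injective bundle map $s\colon E\to M\times\C^N$. (Embed the total space in $\R^N$,
let $\lambda$ be the vertical derivative along the zero section, and put
$s(v)=\lambda(v)-i\lambda(iv)$.) If $E$ has rank $n$, the \emph{Gauss map}
$g_s\colon p\mapsto s(E_p)$ goes to the Grassmannian $G_n(\C^N)$, and $s$
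identifies $E$ with the pull-back $g_s^*T$ of the tautological bundle.
Grassmannians have a finite cell decomposition with even dimensional cells only
\cite[Ch.~1, \S5]{GH}.

\subsection{Odd degree forms:}
Let $\Lambda=\Omega^{\rm odd}(M,\C)/d\Omega^{\rm even}(M,\C)$, and let
$\Omega_{[+]}$ be the multiplicative group of even forms with degree $0$ component
equal to $1$. The product $\alpha\cdot\beta=\alpha\wedge d\beta$ makes $\Lambda$ an
associative nilpotent algebra. It is commutative because
$\beta\wedge d\alpha-\alpha\wedge d\beta=d(\alpha\wedge\beta)$. The law
\[\alpha\cp\beta=\alpha+\beta+\alpha\wedge d\beta\]
is the multiplication of the elements $1+\alpha$ and $1+\beta$, after a unit has
been adjoined. So $(\Lambda,\cp)$ is a commutative group, whose subtraction is
written $\cm$, and $\alpha\mapsto1+d\alpha$ is a morphism to $\Omega_{[+]}$.

In the groups $1+\Lambda$ and $\Omega_{[+]}$ square roots exist, by the binomial
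series. They are unique, because the sum of two of them is invertible. In
particular each $\alpha\in\Lambda$ has a unique \emph{half} $\beta$, with
$\beta\cp\beta=\alpha$. One calls $\alpha$ \emph{special imaginary} if
$\alpha\cp\overline\alpha=0$. Its half is then special imaginary too, by
uniqueness of the half of $0$.

\subsection{Triples:}
The Chern form $c(\nabla)=\det({\rm Id}+\frac i{2\pi}\nabla^2)$ of a connection on
$E$ is closed and multiplicative for direct sums. It represents the image in
complex cohomology of the integral total Chern class $c(E)$ \cite[Appendix C]{MS}.
The Chern-Simons class $\widetilde c(\nabla_0,\nabla_1)\in\Lambda$ is the integral
along $[0,1]$ of the Chern form of $(1-t)\nabla_0+t\nabla_1$ on $[0,1]\times M$. It
commutes with pull-backs and vanishes if $\nabla_0=\nabla_1$. Put
$\widehat c(\nabla_0,\nabla_1)=\widetilde c(\nabla_0,\nabla_1)\wedge c(\nabla_0)^{-1}$.
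By Stokes' formula,
\begin{equation}\label{trans}
d\widetilde c(\nabla_0,\nabla_1)=c(\nabla_1)-c(\nabla_0),\qquad
1+d\widehat c(\nabla_0,\nabla_1)=c(\nabla_1)\wedge c(\nabla_0)^{-1}.
\end{equation}

\begin{definition}
$\K(M)$ is the commutative group generated by the isomorphism classes of triples
$(E,\nabla,\alpha)$, where $\nabla$ is a connection on $E$ and $\alpha\in\Lambda$,
with relations
\begin{align}
(E,\nabla_0,\alpha)&=\big(E,\nabla_1,\widehat c(\nabla_0,\nabla_1)\cp\alpha\big),
\label{R1}\\
(E,\nabla,\alpha)+(E',\nabla',\alpha')&=(E\oplus E',\nabla\oplus\nabla',\alpha\cp\alpha').
\label{R2}
\end{align}
\end{definition}
Every element is a difference of two triples. Using the zero bundle, one gets a
morphism $\iota\colon(\Lambda,\cp)\to\K(M)$,
\[\iota(\gamma)=(0,0,\gamma)=(E,\nabla,\gamma\cp\alpha)-(E,\nabla,\alpha).\]
For a triple $x=(E,\nabla,\alpha)$ put
\[\cs(x)=c(\nabla)\wedge(1+d\alpha)^{-1}.\]
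By \eqref{trans} this respects \eqref{R1}, and it turns the sum \eqref{R2} into a
product. It thus defines a morphism $\cs\colon\K(M)\to\Omega_{[+]}$.

Choose a hermitian metric on $E$ and let $\nabla^*$ be the adjoint connection. The
\emph{conjugate} and the \emph{Borel class} of $x$ are
\[\overline x=(E,\nabla^*,\overline\alpha),\qquad
\B(x)=\widehat c(\nabla^*,\nabla)\cm\alpha\cp\overline\alpha.\]
They will be seen in lemma \ref{borel} to be well defined on $\K(M)$. The
curvature of $\nabla^*$ is minus the adjoint of that of $\nabla$, so that
$c(\nabla^*)=\overline{c(\nabla)}$. With \eqref{trans}, this gives
\begin{equation}\label{conj}
\cs(\overline x)=\overline{\cs(x)},\qquad
1+d\B(x)=\cs(x)\wedge\Big(\overline{\cs(x)}\Big)^{-1}.
\end{equation}

\subsection{Differential characters:}
A character of degree $2k-1\geq1$ is a morphism $u$ from smooth singular
$(2k-1)$-cycles to $\C/\Z$, for which there is a $2k$-form $\delta_1u$, its
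\emph{curvature}, such that
\begin{equation}\label{char}
u(\partial b)=\int_b\delta_1u\mod\Z\qquad\text{for every $2k$-chain }b.
\end{equation}
A character of degree $-1$ is a locally constant integer valued function, and is
its own curvature. Let $\Hodd(M,\C/\Z)$ be the sum of these groups. We use only
its basic structure (\cite[\S1]{CS}, and \cite[\S3.2]{DHZ} for complex
coefficients), all of which commutes with pull-backs:
\begin{itemize}
\item The form $\delta_1u$ is unique and closed. It represents the image in
complex cohomology of a class $\delta_2u\in H^{\rm even}(M,\Z)$.
\item Integration of $\alpha\in\Lambda$ on cycles gives a character
$\iota_2\alpha$, with $\delta_1\iota_2\alpha=d\alpha$ and $\delta_2\iota_2\alpha=0$.
\item A product $*$ makes $\Hodd(M,\C/\Z)$ a commutative ring, graded by $k$. The
maps $\delta_1$ and $\delta_2$ are ring morphisms. The \emph{real} characters
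$\Hodd(M,\R/\Z)$ form a subring.
\end{itemize}
The elements whose component of degree $-1$ is $1$ form a group
$\widehat H_{[+]}(M,\C/\Z)$ under $*$. Conjugating the values of $u$ gives a
character $\overline u$, with curvature $\overline{\delta_1u}$. As
$\C/\Z=\R/\Z\oplus i\R$, the character $u$ is real if and only if $u=\overline u$.

\section{Rigidity:}
\subsection{Extension to an even manifold:}
\begin{definition}
A manifold $X$ is \emph{even} if $H_{\rm odd}(X,\Z)=0$.

A \emph{datum} on $M$ consists of finitely many bundles $E_1,\dots,E_r$, each with
one distinguished embedding $s_k\colon E_k\to M\times\C^{N_k}$, and of finitely
many further objects of the following kinds: connections on the $E_k$, hermitian
metrics on the $E_k$, arbitrary bundle maps $E_k\to M\times\C^N$, and elements of
$\Lambda$. Its \emph{type} is the list of the ranks and of the kinds of objects
involved.
\end{definition}

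\begin{lemma}\label{extension}
Every datum is isomorphic to the pull-back of a datum of the same type on an even
manifold.
\end{lemma}
\begin{proof}
Let $g_k\colon M\to G_k$ be the Gauss map of $s_k$, and let $e\colon M\to\R^m$ be a
proper embedding. Then
\[(g_1,\dots,g_r,e)\colon M\longrightarrow X=G_1\times\dots\times G_r\times\R^m\]
makes $M$ a closed submanifold of $X$, and $X$ is even. The tautological bundles
$T_k$, with their inclusions in $X\times\C^{N_k}$, restrict on $M$ to the
$(E_k,s_k)$.

Take one of the further objects (a representative form, in the case of $\Lambda$).
Near a point of $M$, in an adapted chart and in frames of the $T_k$, it is given by
finitely many smooth functions on $M$. Extending these functions extends the
object to a neighbourhood in $X$; for a metric, keep the matrix hermitian and
shrink the neighbourhood so that it stays positive. On the open set
$X\setminus M$ take any object of the same kind. All four kinds are stable under
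convex combinations. A partition of unity therefore glues these local objects to
a global one, which restricts on $M$ to the given object.
\end{proof}

\subsection{Natural constructions:}
A \emph{natural construction} assigns a character, or an element of $\Lambda$, to
every datum of a given type on every manifold, invariantly under isomorphisms and
compatibly with pull-backs.

\begin{proposition}\label{rigid}
Two natural constructions of characters which always have the same curvature are
equal. Two natural constructions of elements of $\Lambda$ which always have the
same differential are equal.
\end{proposition}
\begin{proof}
By lemma \ref{extension} it is enough to compare them on an even manifold. There
every odd cycle is a boundary, so a character is determined by its curvature
through \eqref{char}. Likewise every closed odd form is exact, so $d$ is injective
on $\Lambda$.
\end{proof}

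Since embeddings always exist, the proposition applies to constructions which do
not mention them. Note that bundle automorphisms are not allowed in a datum. They
are not stable under convex combinations, and the proposition would be false for
them.

\subsection{Conjugation and Borel class:}
\begin{lemma}\label{borel}
$\B(x)$ is special imaginary and independent of the metric, and it defines a
natural morphism $\K(M)\to(\Lambda,\cp)$. The map $x\mapsto\overline x$ defines a
natural involution of the group $\K(M)$.
\end{lemma}
\begin{proof}
The assertions on $\B$ are four equalities between natural constructions of
elements of $\Lambda$: the vanishing of $\B\cp\overline{\B}$, the agreement for two
metrics, and the compatibility with \eqref{R1} and with \eqref{R2}. In each case
both sides have the same image under $1+d$, by \eqref{conj} and because $\cs$ is a
morphism on $\K(M)$. So proposition \ref{rigid} applies. Next, \eqref{R1} gives
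\[\overline x=\big(E,\nabla,\widehat c(\nabla^*,\nabla)\cp\overline\alpha\big)
=x+\iota\big(\B(x)\big).\]
Hence conjugation is a well defined endomorphism. It is an involution since
$\nabla^{**}=\nabla$.
\end{proof}
In particular \eqref{conj} holds for all elements of $\K(M)$.

\section{The total Chern class:}
\subsection{An explicit formula:}
On the tautological bundle $T$ of each Grassmannian $G=G_n(\C^N)$ fix any
connection $D$. No compatibility between these choices is required. Since $G$ is
even and $c(D)$ has integral periods, the rule
$u(\partial b)=\int_bc(D)$ mod $\Z$ defines an element
$u\in\widehat H_{[+]}(G,\C/\Z)$ with curvature $c(D)$. Moreover $\delta_2u=c(T)$,
because these classes agree in complex cohomology and $H^\bullet(G,\Z)$ has no
torsion.

For a triple $x=(E,\nabla,\alpha)$ and an embedding $s$ of $E$, put
\begin{equation}\label{formula}
C_s(x)=\Big(g_s^*u+\iota_2\,\widetilde c(g_s^*D,\nabla)\Big)*(1+\iota_2\alpha)^{-1}
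\ \in\ \widehat H_{[+]}(M,\C/\Z).
\end{equation}
This is natural in $(x,s)$. By \eqref{trans} the first factor has curvature
$c(\nabla)$, and its image by $\delta_2$ is $g_s^*c(T)=c(E)$. Therefore
\begin{equation}\label{deltas}
\delta_1C_s(x)=\cs(x),\qquad\delta_2C_s(x)=c(E).
\end{equation}

\begin{lemma}\label{indep}
$C_s(x)$ does not depend on $s$.
\end{lemma}
\begin{proof}
Let $s$ be an embedding and $s'\colon E\to M\times\C^{N'}$ an \emph{arbitrary}
bundle map. Then $(s,s')$ is an embedding in $M\times\C^{N+N'}$. So $C_s(x)$ and
$C_{(s,s')}(x)$ are natural constructions on the datum $(x,s,s')$, whose
distinguished embedding is $s$. Both have curvature $\cs(x)$, so they are equal by
proposition \ref{rigid}. If $s'$ is an embedding as well, the same argument, with
$s'$ distinguished and $s$ arbitrary, gives $C_{s'}(x)=C_{(s,s')}(x)$.
\end{proof}
We write $C(x)$ for the common value. It is a natural construction on triples.

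\subsection{The theorem:}
\begin{theorem}[Berthomieu]\label{main}
There is a unique group morphism
\[\cu\colon\K(M)\longrightarrow\widehat H_{[+]}(M,\C/\Z),\]
natural in $M$, such that for every triple $x=(E,\nabla,\alpha)$ and every
$\gamma\in\Lambda$
\begin{equation}\label{axioms}
\delta_1\cu(x)=\cs(x),\qquad\delta_2\cu(x)=c(E),\qquad
\cu\big(\iota(\gamma)\big)=(1+\iota_2\gamma)^{-1}.
\end{equation}
It is even the only natural map, multiplicative or not, with curvature $\cs$. For
every $\xi\in\K(M)$ one has $\cu(\overline\xi)=\overline{\cu(\xi)}$, and
\begin{equation}\label{polar}
\cu(\xi)=f*(1+\iota_2\beta),\qquad f\in\Hodd(M,\R/\Z),
\end{equation}
where $\beta$ is the (special imaginary) half of $\B(\xi)$ for the law $\cp$.
\end{theorem}
\begin{proof}
\emph{Existence.} Consider the two equalities
\begin{align*}
C(E,\nabla_0,\alpha)&=C\big(E,\nabla_1,\widehat c(\nabla_0,\nabla_1)\cp\alpha\big),\\
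C(E,\nabla,\alpha)*C(E',\nabla',\alpha')&=C(E\oplus E',\nabla\oplus\nabla',\alpha\cp\alpha').
\end{align*}
In each, the two sides are natural constructions. They have the same curvature, by
\eqref{deltas} and because $\cs$ respects \eqref{R1} and \eqref{R2}. So both
equalities hold by proposition \ref{rigid}, and $C$ induces a natural morphism
$\cu$. The first two properties in \eqref{axioms} are \eqref{deltas}. The third is
\eqref{formula} for the zero bundle, where $G$ is a point and the first factor
is $1$.

\emph{Uniqueness.} Every $\xi$ is a difference of two triples, so a natural map on
$\K$ is determined by a natural construction on pairs of triples. By proposition
\ref{rigid},
\begin{center}
$(\dagger)$\quad two natural maps $\K\to\Hodd$ with the same curvature are equal.
\end{center}
This proves both uniqueness statements.

\emph{Reality.} By \eqref{conj}, the natural maps $\xi\mapsto\cu(\overline\xi)$ and
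$\xi\mapsto\overline{\cu(\xi)}$ have the same curvature. Apply $(\dagger)$.

\emph{Borel class.} The half $\beta$ is special imaginary by lemma \ref{borel}, and
it is natural in $\xi$ because halves are unique. Put
$f=\cu(\xi)*(1+\iota_2\beta)^{-1}$ and $\sigma=\cs(\xi)$. By \eqref{conj} we have
$(1+d\beta)^2=\sigma\wedge\overline\sigma^{\,-1}$, hence
\[(\delta_1f)^2=\sigma^2\wedge(1+d\beta)^{-2}=\sigma\wedge\overline\sigma.\]
This form is real and square roots are unique in $\Omega_{[+]}$, so $\delta_1f$ is
real. Thus $\xi\mapsto f$ and $\xi\mapsto\overline f$ have the same curvature, and
$f=\overline f$ by $(\dagger)$.
\end{proof}

\subsection{Complements:}\label{compl}
The factorisation \eqref{polar} is the only one with $f$ real and $\beta$ special
imaginary, so it is the product decomposition of \cite[\S4.2]{Be}. Indeed, let
$(f',\beta')$ be another one, and put $\gamma=\beta\cm\beta'$. The map $1+\iota_2$
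is a group morphism by \eqref{axioms}, so $1+\iota_2\gamma=f'*f^{-1}$ is real. Then
$\gamma-\overline\gamma$ has zero integral on every cycle. It is closed by Stokes'
formula and exact by de Rham's theorem. Hence
$\gamma\cp\gamma=\gamma\cp\overline\gamma=0$, and $\gamma=0$.

As in \cite{Be} and \cite{BS}, uniqueness concerns morphisms of functors. It fails
for a single manifold: on the circle one may multiply $\cu$ by
$(1+\iota_2\omega)^{\rm rank}$, for any real $1$-form $\omega$. It does hold for
morphisms defined on compact manifolds only. For compact $M$, replace $\R^m$ by the
sphere $S^{2m}$ in lemma \ref{extension}; then $X$ is closed and still even.

Finally, the additive theory is defined by the relations \eqref{R1} and \eqref{R2}
with $+$ in place of $\cp$, and with the transgression of the Chern character in
place of $\widehat c$. The form ${\rm ch}(\nabla)-d\alpha$ is a morphism on it. Let
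$\phi$ multiply forms of degrees $2k-1$ and $2k$ by $(-1)^{k-1}(k-1)!$ and kill
degree $0$, so that $c(\nabla)=\exp\phi({\rm ch}(\nabla))$. Define
$\psi\colon\Lambda\to\Lambda$ by $1+\psi(\alpha)=\exp(\phi(\alpha))$, computed in
the algebra $\Lambda$. The character $C(E,\nabla,\psi(\alpha))$ has curvature
$\exp\phi({\rm ch}(\nabla)-d\alpha)$. By proposition \ref{rigid} it respects the
additive relations, and it gives the only natural map with this curvature. This is
the counterpart of \cite[Theorem 1.1]{Bu} for that model.

\begin{thebibliography}{99}
\bibitem{Be} A. Berthomieu: \emph{A version of smooth $K$-theory adapted to the
total Chern class}, J. $K$-Theory \textbf{6} (2010). Section numbers refer to the
preprint \texttt{arXiv:0806.4728}.
\bibitem{BuQ} U. Bunke: problem session, Oberwolfach Reports \textbf{3}, no.~1
(2006), p.~797.
\bibitem{Bu} U. Bunke: \emph{Chern classes on differential $K$-theory}, Pacific J.
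Math. \textbf{247} (2010) 313-322, \texttt{arXiv:0907.2504}.
\bibitem{BuN} U. Bunke: \emph{Differential cohomology}, lecture notes,
\texttt{arXiv:1208.3961}.
\bibitem{BS} U. Bunke, Th. Schick: \emph{Smooth $K$-theory}, Ast\'erisque
\textbf{328} (2009) 45-135.
\bibitem{CS} J. Cheeger, J. Simons: \emph{Differential characters and geometric
invariants}, Lecture Notes in Math. \textbf{1167}, Springer (1985) 50-80.
\bibitem{DHZ} J. Dupont, R. Hain, S. Zucker: \emph{Regulators and characteristic
classes of flat bundles}, CRM Proc. Lecture Notes \textbf{24}, Amer. Math. Soc.
(2000), \texttt{arXiv:alg-geom/9202023}.
\bibitem{GH} P. Griffiths, J. Harris: \emph{Principles of algebraic geometry},
Wiley (1978).
\bibitem{Ho} M.-H. Ho: \emph{On differential characteristic classes},
\texttt{arXiv:1311.3927}.
\bibitem{Lee} J. M. Lee: \emph{Introduction to smooth manifolds}, second edition,
Graduate Texts in Math. \textbf{218}, Springer (2013).
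\bibitem{MS} J. Milnor, J. Stasheff: \emph{Characteristic classes}, Annals of Math.
Studies \textbf{76}, Princeton University Press (1974).
\bibitem{NR} M. S. Narasimhan, S. Ramanan: \emph{Existence of universal
connections I, II}, Amer. J. Math. \textbf{83} (1961) 563-572 and \textbf{85}
(1963) 223-231.
\end{thebibliography}
\end{document}
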